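# Exactness of reduced amalgamated free products from one resolvent identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dykema's theorem that every reduced amalgamated free product of exact C\*-algebras is exact. A resolvent identity shows that positivity of a sum of free elements passes to every representation that has ping-pong projections. Arveson's extension theorem then gives exactness directly from its definition.

## 1. Introduction

Throughout, ⊗ is the minimal tensor product of C\*-algebras, and ideals are closed and two-sided. A C\*-algebra $X$ is *exact* if
$$0\to X\otimes J\to X\otimes C\to X\otimes (C/J)\to 0 \tag{1}$$
is exact for every C\*-algebra $C$ and every ideal $J\subseteq C$. Only exactness in the middle can fail.

**Theorem.** Let $I$ be a nonempty set. Let $A_i$ $(i\in I)$ be unital C\*-algebras containing a common unital C\*-subalgebra $B$, with conditional expectations $\phi_i:A_i\to B$ whose GNS representations are faithful. Let $(A,\phi)$ be their reduced amalgamated free product. If every $A_i$ is exact, then $A$ is exact.

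More precisely, fix $J\subseteq C$. If (1) is exact for every $X=A_i$, then it is exact for $X=A$.

### Previous proofs

The exactness theorem is due to Dykema [D]. I know of four approaches to it.

* Dykema [D] truncates the Fock module and constructs completely positive approximate inverses to the truncations. He proves that the truncated algebras are exact using a composition series of semisplit extensions.
* Dykema and Shlyakhtenko [DS] prove that Toeplitz–Pimsner algebras over exact algebras are exact, using the gauge action and a filtration of its fixed-point algebra. They then transfer exactness to the free product. A streamlined version is in [BO, §§4.6–4.8].
* Ricard and Xu [RX] prove Khintchine inequalities and complementation estimates for words of every length. They remove the resulting polynomial constants by taking powers.
* Hasegawa [Ha] adjoins certain projections to $A$. He identifies the resulting algebra with a Cuntz–Pimsner algebra by the gauge-invariant uniqueness theorem, and then applies the exactness theorem for Cuntz–Pimsner algebras.

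### What is new

The contribution is the proof. It works with sums $a_1+\dots+a_n$, where $a_i\in A_i$, and its only estimate is a geometric decay. It uses no Pimsner algebras, gauge actions, Khintchine inequalities or approximate factorizations. It uses no theorem about exact C\*-algebras, not even permanence under extensions or inductive limits. It needs no reduction to separable algebras or finite index sets.

The ingredients have the following sources.

* Lemma 2 is a version, for positive invertible elements, of the subordination property of Biane [Bi] and Voiculescu [V2]. Identity (4) is a form of the additivity of Voiculescu's $R$-transform. Resolvent identities of this kind underlie Lehner's norm formulas [Le].
* The passage from a generating operator system to the whole algebra is the linearization trick of Pisier [Pi]; see also [HT].
* For reduced free products, the statement of Proposition 3 is essentially contained in Hasegawa's universality theorem [Ha]. Universal properties of Toeplitz–Pimsner algebras are used in a similar way to prove strong convergence in [GK].

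The new step, to my knowledge, is that subordination gives Proposition 3 in a few lines, and exactness follows from it at once. We prove all of these ingredients below.

### Results used without proof

We use Voiculescu's construction of $A$, which is recalled in §2. We use the basic facts that ⊗ preserves inclusions and conditional expectations. Beyond these we need two textbook results, in which "u.c.p." means unital completely positive.

* **Arveson's extension theorem** [Pa, Theorem 7.5]. A u.c.p. map from a unital self-adjoint subspace of a unital C\*-algebra into $\mathcal B(H)$ extends to a u.c.p. map on the whole algebra.
* **Multiplicative domains** [Pa, Theorem 3.18]. Let $\Theta$ be a u.c.p. map between C\*-algebras. The elements $a$ with $\Theta(a^*a)=\Theta(a)^*\Theta(a)$ and $\Theta(aa^*)=\Theta(a)\Theta(a)^*$ form a C\*-subalgebra, and $\Theta$ is a \*-homomorphism on it.

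## 2. Standard facts about the free product

Put $A_i^\circ=A_i\cap\ker\phi$. This is a $B$-bimodule, and $A_i=B+A_i^\circ$. A *reduced word* is a product $c_1\cdots c_n$ with $n\ge1$, $c_k\in A_{i_k}^\circ$ and $i_k\ne i_{k+1}$. We call $i_k$ the index of the letter $c_k$. Let
$$N_i=\operatorname{span}\{\text{reduced words whose last letter has index}\ne i\}.$$

Recall the construction of $A$ from [V1] or [BO, §4.7]. Let $F_i=\xi B\oplus F_i^\circ$ be the GNS Hilbert $B$-module of $\phi_i$. The algebra $A$ is generated by copies of the $A_i$ inside the C\*-algebra $\mathcal L(F)$ of adjointable operators on
$$F=\xi B\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne i_2,\ \dots,\ i_{n-1}\ne i_n}F_{i_1}^\circ\otimes_B\cdots\otimes_BF_{i_n}^\circ .$$
The algebra $A_i$ acts on the summand $F_i=\overline{A_i\xi}$ by its GNS representation $\sigma_i$. An element $a\in A_i^\circ$ sends a tensor $\zeta$ with $i_1\ne i$ to $a\xi\otimes\zeta$. The expectation $\phi=\langle\xi,\,\cdot\,\xi\rangle$ vanishes on reduced words, and these words together with $B$ span a dense subspace of $A$.

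Let $P_i\in\mathcal L(F)$ be the projection onto the sum of the summands with $i_1=i$. The $P_i$ are mutually orthogonal. Since $A_i^\circ$ maps $(1-P_i)F$ into $P_iF$, we have
$$(1-P_i)\,a\,(1-P_i)=0\qquad(a\in A_i^\circ). \tag{2}$$

We need only one other property of $A$. Consider any unital C\*-algebra $A$ generated by C\*-subalgebras $A_i\supseteq B\ni1$, with a conditional expectation $\phi:A\to B$. Define $A_i^\circ$ and $N_i$ as above. We say that the system $(A,A_i,B,\phi)$ *satisfies* (E) if:

> **(E)** For every $i$ there is a conditional expectation $E_i:A\to A_i$ with $\phi\circ E_i=\phi$ and $E_i(N_i)=0$.

**Lemma 1.** The reduced amalgamated free product satisfies (E). If $(A,A_i,B,\phi)$ satisfies (E), then so does $(A\otimes D,\,A_i\otimes D,\,B\otimes D,\,\phi\otimes\mathrm{id})$ for every unital C\*-algebra $D$.

*Proof.* Let $\gamma:A\to\mathcal L(F_i)$ be compression to $F_i$. On $A_i$ it equals the faithful representation $\sigma_i$.

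Let $w$ be a reduced word with some letter of index $\ne i$, and let $c,c'\in A_i$. Absorb any end letters of $w$ of index $i$ into $c^*$ and $c'$, and then use $A_i=B+A_i^\circ$. This writes $c^*wc'$ as a sum of reduced words. Hence $\langle c\xi,wc'\xi\rangle=\phi(c^*wc')=0$, so $\gamma(w)=0$.

It follows that $\gamma(A)=\sigma_i(A_i)$. Thus $E_i=\sigma_i^{-1}\circ\gamma$ is a conditional expectation that vanishes on $N_i$. It preserves $\phi$ because $\xi\in F_i$.

For the second assertion, use $E_i\otimes\mathrm{id}$. Applying the bounded projection $\mathrm{id}-\phi\otimes\mathrm{id}$ to elementary tensors shows that $(A_j\otimes D)^\circ$ is the closed span of the tensors $a\otimes d$ with $a\in A_j^\circ$. So a reduced word in $A\otimes D$ is a limit of sums of tensors $w\otimes d$, where each $w$ is a reduced word with the same sequence of indices. If the last index is not $i$, then $E_i\otimes\mathrm{id}$ kills these tensors. ∎

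## 3. The resolvent lemma

**Lemma 2.** Assume (E). Let $x=\sum_{j\in K}a_j$ be positive and invertible, where $K\subseteq I$ is finite and $a_j\in A_j$. Then
$$E_i(x^{-1})^{-1}\in a_i+B\qquad\text{for every } i\in K.$$

*Proof.* Fix $i$ and write $E=E_i$, $N=N_i$ and $z=E(x^{-1})$. Since $z\ge\|x\|^{-1}1$, the element $z$ is invertible, and so $zB$ is a closed subspace. We claim that
$$E(x^{-1}v)\in zB\qquad(v\in N). \tag{3}$$

First, $A_jN\subseteq N+B$ for every $j$. To see this, let $a\in A_j$ and let $w=c_1\cdots c_n$ be a reduced word with $i_n\ne i$. If $j\ne i_1$, split $a$ according to $A_j=B+A_j^\circ$. If $j=i_1$, split $ac_1$ instead. Each resulting term of $aw$ either lies in $B$ or is a reduced word with last index $i_n$.

Put $\varepsilon=\|x\|^{-1}$ and $t=1-\varepsilon x$, so that $\|t\|<1$. For $v\in N$ we have $tv\in N+B$. Since $E(N)=0$, this gives
$$E(tv)\in B\qquad\text{and}\qquad Tv:=tv-E(tv)\in N.$$
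Multiply the identity $v=\varepsilon xv+E(tv)+Tv$ on the left by $x^{-1}$ and apply $E$. Since $E(v)=0$, we obtain
$$E(x^{-1}v)=zE(tv)+E(x^{-1}Tv).$$
By iteration, $E(x^{-1}v)-E(x^{-1}T^kv)\in zB$ for every $k\ge1$.

For $y\in A$ write $\|y\|_2=\|E(y^*y)\|^{1/2}$. Then $\|cy\|_2\le\|c\|\,\|y\|_2$ for $c\in A$. Both $\|E(y)\|$ and $\|y-E(y)\|_2$ are at most $\|y\|_2$, because
$$E(y^*y)=E(y)^*E(y)+E\big((y-E(y))^*(y-E(y))\big).$$
Hence $\|Tv\|_2\le\|t\|\,\|v\|_2$, and
$$\|E(x^{-1}T^kv)\|\le\|x^{-1}\|\,\|t\|^k\,\|v\|_2\longrightarrow0 .$$
This proves (3).

Now take $v=\sum_{j\ne i}(a_j-\phi(a_j))\in N$. It has the form $v=x-a_i-b$ with $b\in B$. So (3) reads $1-z(a_i+b)\in zB$. Multiplying on the left by $z^{-1}$ gives $z^{-1}\in a_i+B$. ∎

## 4. Ping-pong

**Proposition 3.** Assume (E). Let $M$ be a unital C\*-algebra, and let $\pi_i:A_i\to M$ be unital \*-homomorphisms that agree on $B$. Suppose there are mutually orthogonal projections $p_i\in M$ with
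$$(1-p_i)\,\pi_i(a)\,(1-p_i)=0\qquad(a\in A_i^\circ,\ i\in I).$$
Then there is a \*-homomorphism $\pi:A\to M$ extending every $\pi_i$.

*Proof.* **Step 1.** *If a finite sum $x=\sum_ia_i$ with $a_i\in A_i$ is positive, then $\sum_i\pi_i(a_i)\ge0$.*

By adding $\delta1$ to one summand and letting $\delta\downarrow0$, we may assume that $x$ is invertible. Let $g=\phi(x^{-1})^{1/2}\in B$. Replacing each $a_i$ by $ga_ig$ multiplies $\sum_i\pi_i(a_i)$ on both sides by the positive invertible element $\pi_i(g)$, which does not depend on $i$. So we may also assume that $\phi(x^{-1})=1$.

Put $z_i=E_i(x^{-1})$. It is positive and invertible, and $\phi(z_i)=1$. By Lemma 2, $a_i=z_i^{-1}-b_i$ for some $b_i\in B$. Using $\phi=\phi\circ E_i$, we get
$$1=\phi(xx^{-1})=\sum_i\phi(a_iz_i)=\sum_i\phi(1-b_iz_i)=\sum_i(1-b_i).$$
Write $Z_i=\pi_i(z_i)$. Since $a_i=(1-b_i)+(z_i^{-1}-1)$ and the $\pi_i$ agree on $B$, it follows that
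$$\sum_i\pi_i(a_i)=1+\sum_i\big(Z_i^{-1}-1\big). \tag{4}$$

Since $z_i-1\in A_i^\circ$, the hypothesis gives $(1-p_i)Z_i(1-p_i)=1-p_i$. Thus $Z_i^{1/2}(1-p_i)$ is a contraction, so $Z_i^{1/2}(1-p_i)Z_i^{1/2}\le1$. Equivalently, $Z_i^{-1}\ge1-p_i$. Now (4) gives
$$\sum_i\pi_i(a_i)\ \ge\ 1-\sum_ip_i\ \ge\ 0 .$$

**Step 2.** Let $S=\operatorname{span}\bigcup_iA_i$, and define $\theta:S\to M$ by
$$\theta\Big(\sum_i a_i\Big)=\sum_i\pi_i(a_i).$$
If $\sum_ia_i=0$, then Step 1 applied to $(a_i)$ and to $(-a_i)$ gives $\sum_i\pi_i(a_i)=0$. So $\theta$ is well defined, and it is unital and positive. By Lemma 1, Step 1 also applies to $A\otimes M_n(\mathbb C)$, with the maps $\pi_i\otimes\mathrm{id}$ and the projections $p_i\otimes1$. Hence $\theta$ is u.c.p.

Represent $M$ faithfully and unitally on a Hilbert space $H$. By Arveson's theorem, $\theta$ extends to a u.c.p. map $\pi:A\to\mathcal B(H)$. Its restriction to $A_i$ is the \*-homomorphism $\pi_i$, so its multiplicative domain contains every $A_i$ and is therefore all of $A$. Thus $\pi$ is a \*-homomorphism. Its range is generated by the $\pi_i(A_i)$, so it lies in $M$. ∎

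## 5. Proof of the Theorem

Fix $J\subseteq C$ such that (1) is exact for every $X=A_i$. Adjoining a new unit to $C$ adds a vector-space direct summand $X\otimes1$ to both $X\otimes C$ and $X\otimes(C/J)$. It does not change the kernel of the map between them. So we may assume that $C$ is unital and $J\ne C$.

Let $D=C/J$ and $L=\mathcal L(F)$. Consider the quotient maps
$$q:C\to D,\qquad \kappa:L\otimes C\to M:=(L\otimes C)/(L\otimes J).$$
By hypothesis, the surjection $\mathrm{id}\otimes q:A_i\otimes C\to A_i\otimes D$ has kernel $A_i\otimes J$, and $\kappa$ vanishes on this kernel. Hence there are unital \*-homomorphisms
$$\pi_i:A_i\otimes D\to M,\qquad\pi_i(a\otimes q(c))=\kappa(a\otimes c).$$
They agree on $B\otimes D$.

The projections $p_i=\kappa(P_i\otimes1)$ are mutually orthogonal. By (2),
$$(1-p_i)\,\pi_i(a\otimes d)\,(1-p_i)=0\qquad(a\in A_i^\circ,\ d\in D),$$
and these tensors span a dense subspace of $(A_i\otimes D)^\circ$. By Lemma 1 and Proposition 3, the $\pi_i$ extend to a \*-homomorphism $\pi:A\otimes D\to M$. The \*-homomorphisms $\pi\circ(\mathrm{id}\otimes q)$ and $\kappa$ agree on every $A_i\otimes C$, and hence on $A\otimes C$.

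Now let $y\in A\otimes C$ satisfy $(\mathrm{id}\otimes q)(y)=0$. Then $\kappa(y)=0$, that is, $y\in L\otimes J$. So if $(e_\lambda)$ is an approximate unit of $J$, then $y=\lim_\lambda y(1\otimes e_\lambda)$. Each $y(1\otimes e_\lambda)$ lies in $A\otimes J$, because $y\in A\otimes C$. Therefore $y\in A\otimes J$, and (1) is exact for $X=A$. ∎
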